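# Density and Reliability in Networks of Myopic Experimenters: A Proof of the Zollman Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Bala–Goyal model, $N$ myopic Bayesian agents test a new treatment and share their results along a network. Simulations going back to Zollman (2007) suggest that sparser networks are less likely to abandon a superior treatment. We prove this effect and determine its size. When signals are weak, the complete graph is the unique least reliable network, and it fails with probability about $1/(N-1)$. Every network of density $\rho$ fails with probability at most $2\exp(-\rho^{-1/2}/18)$, and the square root is optimal. The wheel fails with probability $(\sqrt2-1)^{(1+o(1))\sqrt N}$. We also locate the point at which the effect reverses: once the information that the community can collect in one round is large relative to $\log N$, some networks are far less reliable than the complete graph.

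*Keywords:* Multi-armed bandit, Social learning, Network epistemology, Large deviations.

## 1 Introduction

A community that stops testing a treatment also stops learning about it. An early run of bad results can therefore lead everyone to abandon a superior treatment for good. Bala and Goyal (1998) introduced the standard network model of this risk, in which each agent takes the action she currently prefers and sees the outcomes obtained by her neighbors.

Zollman (2007) simulated this model and found that communication can hurt. The cycle found the better action more often than the wheel, and the wheel more often than the complete graph. Across small networks, lower density went with higher reliability. This *Zollman effect* has become a central example in the study of scientific communities, but its scope is disputed. Rosenstock, Bruner and O'Connor (2017) found, again by simulation, that it fades as the effect size, the sample size or the population grows.

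These findings leave three mathematical questions:

- Is the complete graph the least reliable of all networks, and for which signal strengths?
- Does low density alone guarantee reliability, and how much?
- How large are the differences between the cycle, the wheel and the complete graph?

The difficulty is that the data are endogenous. Agents stop and restart in response to their neighbors' results, and those results exist only because of decisions made elsewhere in the network. This paper answers the three questions for the binomial form of the model.

### 1.1 Overview of Main Results

We measure the reliability of a network $G$ by $R(G)=-\log\mathbb P(\text{everyone abandons the better treatment})$.

Section 3 shows that, for weak signals, the complete graph is the unique minimizer of $R$, and computes its limiting failure probability.

Section 4 contains the two main results. First, every network of density $\rho$ has $R\ge\rho^{-1/2}/18-\log 2$, whatever its shape. Second, a network organized around $k$ hubs has $R\sim\log(1+\sqrt2)\sqrt{N/k}$ for weak signals, provided $\sqrt{N/k}\gg\log N$. It follows that the worst reliability at density at most $\rho$ has exact order $\rho^{-1/2}+\log N$.

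Section 5 considers stronger signals. Suppose each agent runs $n$ trials per round with effect size $\varepsilon$. The complete graph remains the least reliable to leading order if $Nn\varepsilon^2\ll\log N$, and is far from the least reliable if $Nn\varepsilon^2\gg\log N$.

### 1.2 Related Work

Incomplete learning by a single agent goes back to Rothschild (1974). The closest rigorous results on networks are those of Bala and Goyal (1998). They show that many optimistic agents with disjoint neighborhoods ensure learning, and that a "royal family" observed by everyone can prevent it in a directed network. The first bound in Proposition 3 is a fractional version of their disjointness argument. That argument gives no decay for a network such as the wheel, where all neighborhoods intersect. To our knowledge, the comparisons in Zollman (2007) and Rosenstock et al. (2017) have so far rested on simulation.

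Banihashem et al. (2023, 2026) bound the failure probability of myopic agents who share one common history. Board and Meyer-ter-Vehn (2024) study density when agents are forward-looking and may free-ride. Huang, Strack and Tamuz (2024) study agents whose signals arrive regardless of their actions. These models do not cover the questions above.

Our tools are classical. The bound in Theorem 1(a) comes from the likelihood ratio inequality behind the sequential test of Wald (1947). Sending the gap between actions to zero, and running each source of noise on its own clock, are devices from the single-agent literature (Kuang and Wager, 2024; Lattimore and Szepesvári, 2020, Section 4.6). We use both, but work in discrete time and need no diffusion limit theorem.

## 2 Myopic Experimentation on a Network

Let $G$ be a connected undirected graph on $N\ge3$ agents, with edge set $E$. Let $\mathcal N_i$ consist of $i$ and her neighbors, and set
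$$d_i=|\mathcal N_i|,\qquad \Delta=\max_i d_i,\qquad \rho=\frac1{N^2}\sum_i d_i=\frac{N+2|E|}{N^2}.$$
We call $\rho$ the *density* of $G$.

### 2.1 The Model

**Definition 1.** An old treatment succeeds with known probability $1/2$. A new one succeeds with probability $1/2+\varepsilon$, where $0<\varepsilon\le1/3$, but the agents know only that this probability is $1/2\pm\varepsilon$. Their initial credences that the new treatment is better are independent and uniform on $(0,1)$. In each round, an agent whose credence exceeds $1/2$ is *active* and runs $n$ independent trials of the new treatment. Each agent $i$ then applies Bayes' rule to the trials run in $\mathcal N_i$. She draws no inference from her neighbors' choices.

It is convenient to work with log-odds. Put $h=\operatorname{artanh}(2\varepsilon)<1$, and let $z_i$ be the initial log-odds of agent $i$. Let $A_t$ be the set of agents active in round $t$. For $j\in A_t$, let $X_{j,t}$ be $2h$ times her number of successes minus failures in that round. The log-odds evolve as
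$$L_i(t)=z_i+\sum_{j\in\mathcal N_i}x_j(t),\qquad x_j(t)=\sum_{t'\le t:\ j\in A_{t'}}X_{j,t'},\qquad A_{t+1}=\{i:L_i(t)>0\}.$$

**Definition 2.** *Failure* is the event $F$ that $A_t=\emptyset$ for some $t$. The *reliability* of $G$ is $R(G)=-\log\mathbb P(F)$.

Failure is permanent. Outside $F$, every credence tends to one almost surely (Lemma 10).

**Example 1.** The three networks compared by Zollman are the cycle, the wheel and the complete graph $K_N$. The wheel is a cycle on $N-1$ agents together with one agent adjacent to all of them.

### 2.2 Signal Strength

The information in one active agent's round is measured by
$$s=4nh^2\asymp n\varepsilon^2 .$$
By *weak signals* we mean that $\varepsilon\to0$ with $N$ and $n$ fixed. Beliefs then move on a time scale of $1/s$ rounds.

## 3 The Least Reliable Network under Weak Signals

Our first result compares the complete graph with every other network of the same size. All proofs are in Appendix A.

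**Theorem 1.** *Let $p_N=(1-2^{1-N})/(N-1)$.*

*(a) Every network has $\mathbb P(F)\le p_N$.*

*(b) The complete graph has $\mathbb P(F)\ge e^{-2hnN}p_N$.*

*(c) There is $\delta_N>0$, depending only on $N$, such that every other network has $\mathbb P(F)\le p_N-\delta_N$.*

*In particular, for all sufficiently small $\varepsilon$, the complete graph is the unique least reliable network.*

Failure always requires that the most optimistic agent be misled. On the complete graph, evidence that misleads her also misleads everyone else.

## 4 Reliability and Density

### 4.1 A Bound for All Networks

Theorem 1 gives no useful estimate of what is gained by removing links. The next result does, and it does not require weak signals.

**Theorem 2.** *Every network of density $\rho$ satisfies*
$$\mathbb P(F)\le 2\exp\Big(-\frac1{18\sqrt\rho}\Big).$$

The proof balances two costs. A quick failure requires a large deviation, because many beliefs must fall on the basis of little data. A slow failure requires well-connected agents to see a great deal of data and still be misled.

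Networks without high degrees do better.

**Proposition 3.** *Every network has $R\ge N/(4\Delta)$. If $s\le1$, then also $R\ge s(\Delta-1)/40-1/2$.*

A regular network thus has $R\ge1/(4\rho)$. We show next that hubs force the square root in Theorem 2.

### 4.2 Networks with Hubs

**Definition 3.** In a *$k$-hub network*, $k$ *hubs* are adjacent to all other agents. Each of the remaining *rim* agents is adjacent to at most two other rim agents.

**Theorem 4.** *For every $\gamma>0$ there is $C_\gamma$ with the following property. Let $G$ be a $k$-hub network with $\sqrt{N/k}\ge C_\gamma\log N$, and fix $n$. Then, for all sufficiently small $\varepsilon$,*
$$1-\gamma\le\frac{R(G)}{\log(1+\sqrt2)\,\sqrt{N/k}}\le1+\gamma .$$

The constant has a simple explanation. Once the hubs' results have lowered everyone's log-odds by $u$, a fraction $q(u)=1/(1+e^u)$ of the rim is still active. Suppose that each hub's results drift downward at speed $g(u)$, in units of $1/s$ rounds. The rim's results must stay neutral meanwhile, since the hubs see them too. The cost of this scenario in log-probability is about
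$$\int_0^\infty\Big(\frac{g(u)}2+\frac{Nq(u)}{8k\,g(u)}\Big)du .$$
Its minimum over $g$ is $\frac12\sqrt{N/k}\int_0^\infty\sqrt{q(u)}\,du=\log(1+\sqrt2)\sqrt{N/k}$. Appendix A.4 proves that this scenario is feasible and that no other is substantially cheaper.

**Example 1 (continued).** Let $\varepsilon\to0$ and then $N\to\infty$. Theorem 1, Proposition 3 and Theorem 4 give the following failure probabilities.

| Network | $\mathbb P(F)$ |
|---|---|
| Complete graph | $(1+o(1))/N$ |
| Wheel | $(\sqrt2-1)^{(1+o(1))\sqrt N}$ |
| Cycle | between $2^{-N}$ and $e^{-N/12}$ |

Here $2^{-N}$ is the probability that nobody starts active. This proves Zollman's ordering for all large $N$.

**Corollary 5.** *There are absolute constants $c,C,N_0>0$ such that, for $N\ge N_0$, $3/N\le\rho\le1$, any $n$, and all sufficiently small $\varepsilon$,*
$$c\,(\rho^{-1/2}+\log N)\le\min_G R(G)\le C\,(\rho^{-1/2}+\log N).$$
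*The minimum is over networks on $N$ agents with density at most $\rho$.*

## 5 Reversal under Stronger Signals

We now let $\varepsilon$ and $n$ vary with $N$. The relevant quantity is $Ns$, the information available to the whole community in one round.

**Theorem 6.** *Suppose that $s\le1$, and put $a=1+\log N$.*

*(a) The complete graph satisfies*
$$\max\Big\{\log(N-1),\ \frac{s(N-1)}{40}-\frac12\Big\}\le R(K_N)\le a+3(1+Ns)+\sqrt{3a(1+Ns)} .$$

*(b) Every network has $R\ge\sqrt{Ns}/18-1/2$.*

*(c) If $Ns\ge10^5\log N$, then some network has $R\le300\sqrt{Ns\log N}$.*

Together with Theorem 1(a), this shows that as $N\to\infty$,
$$\frac{\min_G R(G)}{R(K_N)}\longrightarrow\begin{cases}1&\text{if } Ns/\log N\to0,\\[2pt]0&\text{if } Ns/\log N\to\infty.\end{cases}$$
The three parameters varied by Rosenstock et al. (2017) thus enter through the single ratio $Nn\varepsilon^2/\log N$.

The network in part (c) has three layers. Most agents produce favorable results, but these are divided among many groups of observers. One small common source of misleading results then outweighs the favorable data in every group at once.

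## 6 Discussion

For weak signals, the complete graph is the least reliable network, and low density guarantees reliability at a rate that we have determined up to constants. Density is not the only factor, however. At comparable density, hubs can reduce reliability from order at least $1/\rho$ to order $1/\sqrt\rho$.

Several questions remain. We do not claim that every added link lowers reliability, and Theorem 6 shows that this is false for stronger signals. Parts (b) and (c) of that theorem differ by a factor of order $\sqrt{\log N}$. We have also not treated the time to consensus, or the variant of Zollman (2010) in which both treatments are unknown.

## Appendix A: Proofs of Main Results

*Notation.* Let $X$ have the law of one $X_{j,t}$, and set
$$\mu=\mathbb EX,\qquad\psi(\lambda)=\log\mathbb Ee^{-\lambda X},\qquad\kappa=-\psi(1/2).$$
Let $Q_j(t)$ count the rounds up to $t$ in which $j$ is active. Put
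$$W_i=\sum_{j\in\mathcal N_i}Q_j(\infty),\qquad Z=\sum_i z_i^+,\qquad z_*=\max_i z_i .$$
We may generate each agent's results in advance and reveal them as she needs them. Thus $x_j(t)=w_j(Q_j(t))$, where the $w_j$ are independent random walks with step law $X$, independent of $z$. On $F$ all processes are eventually constant, and we write $\infty$ for their final time. The lemmas used below are in Appendix B.

### A.1 Proof of Theorem 1

(a) By (B.2), $\mathbb P(F\mid z)\le\min\{1,e^{-z_*}\}$. The right side has mean $p_N$ by Lemma 8.

(b) If $z_*\le0$, failure is certain. Otherwise, let $L$ be the log-odds of the most optimistic agent. On $K_N$ all log-odds have the same increments, so $F$ is the event that $L$ enters $(-\infty,0]$. The process $e^{-L}$ is a martingale bounded by $e^{2hnN}$, and it tends to zero outside $F$. Hence $e^{-z_*}\le e^{2hnN}\,\mathbb P(F\mid z)$. Now average over $z$.

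(c) Let agents 1 and 2 be nonadjacent. Consider priors with $z_1,z_2\in[1,2]$ and $z_j\le-20$ for all $j>2$. Let $\sigma$ be the first $t$ at which $L_j(t)>0$ for some $j>2$. Up to time $\sigma$ we have $L_1=z_1+x_1$ and $L_2=z_2+x_2$.

Apply Lemma 9 with coefficient one for these two agents and zero for the rest. This gives
$$\mathbb P(F,\ \sigma=\infty\mid z)\le e^{-z_1-z_2}\le e^{-1}e^{-z_*}.$$
If $\sigma<\infty$, then $x_1(\sigma)^++x_2(\sigma)^+>20$, so $L_1(\sigma)$ or $L_2(\sigma)$ exceeds 10. The strong Markov property and (B.2) then give
$$\mathbb P(F,\ \sigma<\infty\mid z)\le e^{-10}\le e^{-8}e^{-z_*}.$$
For these priors, $\mathbb P(F\mid z)\le e^{-z_*}/2$, which improves on (a) by at least $e^{-2}/2$. Their probability is positive and depends only on $N$. ∎

### A.2 Proof of Theorem 2

Put $m=\sum_jd_j$ and $\bar W=\sum_j(d_j/m)W_j$. By (B.3) and convexity of the exponential,
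$$\mathbb E\big[\mathbf 1_Fe^{\kappa\bar W}\mid z\big]\le\sum_j\frac{d_j}m\,e^{-z_j/2}.\tag{A.1}$$

For a bound in the other direction, set
$$\tau_i=\min\{t\ge0:L_i(t)\le0\},\qquad c_{j,t}=\#\{i\in\mathcal N_j:\tau_i\ge t\}.$$
The count $c_{j,t}$ is determined before round $t$. Since $G$ is undirected, on $F$ we have
$$\sum_t\sum_{j\in A_t}c_{j,t}X_{j,t}=\sum_i\big(L_i(\tau_i)-z_i\big)\le-Z .$$
An agent with $\tau_i\ge t$ is active in round $t$, so $\sum_tc_{j,t}\le W_j$. Also $c_{j,t}\le d_j$. Therefore
$$\sum_t\sum_jc_{j,t}^2\le\sum_jd_jW_j=m\bar W .$$

Apply Lemma 9 with $\lambda_{j,t}=\lambda c_{j,t}$, where $\lambda=(5m)^{-1/2}\le1/2$. By Lemma 7, the sum of the terms $\psi(\lambda_{j,t})$ is at most $s\lambda^2m\bar W/2=s\bar W/10\le\kappa\bar W$. Thus
$$\mathbb E\big[\mathbf 1_Fe^{-\kappa\bar W}\mid z\big]\le e^{-\lambda Z}.\tag{A.2}$$

By Cauchy–Schwarz, $\mathbb P(F\mid z)^2$ is at most the product of the right sides of (A.1) and (A.2). Averaging over $z$, with Cauchy–Schwarz again and Lemma 8, gives
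$$\mathbb P(F)\le\Big(\frac\pi2\,\mathbb Ee^{-\lambda Z}\Big)^{1/2}\le\sqrt{\pi/2}\;e^{-\lambda N/8}.$$
Finally, $\lambda N/8=1/(8\sqrt{5\rho})\ge1/(18\sqrt\rho)$. ∎

### A.3 Proof of Proposition 3

Take $\lambda_j=\#\{i\in\mathcal N_j:z_i>0\}/\Delta$, constant in time. These coefficients lie in $[0,1]$, so $\psi(\lambda_j)\le0$. On $F$,
$$\sum_j\lambda_jx_j(\infty)=\frac1\Delta\sum_{i:z_i>0}\big(L_i(\infty)-z_i\big)\le-\frac Z\Delta .$$
Since $\Delta\ge2$, Lemmas 8 and 9 give $\mathbb P(F)\le\mathbb Ee^{-Z/\Delta}\le e^{-N/(4\Delta)}$.

For the second bound, choose $i$ with $d_i=\Delta$. Each neighbor with a positive prior contributes at least one to $W_i$. By (B.3) and independence of the priors,
$$\mathbb P(F)\le\frac\pi2\Big(\frac{1+e^{-\kappa}}2\Big)^{\Delta-1}\le\frac\pi2\,e^{-s(\Delta-1)/40}.\qquad∎$$

### A.4 Proof of Theorem 4

Write $r=\sqrt{N/k}\le\sqrt N$, and recall that $q(u)=1/(1+e^u)$. The substitution $y=e^{-u/2}$ gives
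$$J:=\int_0^\infty\sqrt{q(u)}\,du=\int_0^1\frac{2\,dy}{\sqrt{1+y^2}}=2\log(1+\sqrt2).$$
It suffices to show that $R/r\to J/2$ along any sequence of networks and values of $n$ with $r/\log N\to\infty$. Throughout, we fix $\eta\in(0,1/20)$, send $\varepsilon\to0$, then $N\to\infty$, and finally $\eta\to0$.

Let $u(t)=-\sum_{j\text{ hub}}x_j(t)$ and $S(t)=\sum_{j\text{ rim}}x_j(t)$. For a hub $i$ and a rim agent $l$,
$$L_i=z_i+S-u,\qquad L_l=z_l-u+\sum_{j\in\mathcal N_l,\ j\text{ rim}}x_j .$$
The last sum has at most three terms.

#### A.4.1 Upper Bound on the Failure Probability

We first show that the rim stays active until $u$ is large. Fix a hub $i$, and consider three events.

- $E_1$: $sW_i\le20r$. By (B.3), $\mathbb P(F\setminus E_1)\le(\pi/2)e^{-2r}$.
- $E_2$: fewer than $\eta N$ of the rim walks $w_l$ go below $-\eta$ in their first $N^{-1/4}/s$ steps. By (B.4), each does so with probability at most $\exp(-\eta^2N^{1/4}/2)$. By independence, $\mathbb P(E_2^c)\le2^N\exp(-\eta^3N^{5/4}/2)$.
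- $E_3$: for every $v$, at least $N(q(v)-\eta)$ rim agents have $z_l>v$. Since $k=o(N)$, (B.5) gives $\mathbb P(E_3^c)\le2e^{-\eta^2N/4}$ for large $N$.

With $E_*=E_1\cap E_2\cap E_3$, it follows that $\mathbb P(F\setminus E_*)\le4e^{-2r}$ for large $N$.

On $E_1$, at most $20rN^{1/4}\le\eta N$ agents are active for more than $N^{-1/4}/s$ rounds. So on $E_*$, all but $2\eta N$ rim agents have $x_l(t)\ge-\eta$ for all $t$. Hence all but $6\eta N$ of them have $L_l(t)\ge z_l-u(t)-3\eta$ for all $t$. On $E_*$, the number $a_t$ of rim agents active in round $t$ therefore satisfies
$$a_t\ge N\big(q(u(t-1)+3\eta)-7\eta\big).\tag{A.3}$$

Define the bounded nonincreasing function
$$g(v)=(1-\eta)\,\frac r2\,\sqrt{\big(q(v^++3\eta)-7\eta\big)^+}.$$
Apply Lemma 9 with coefficient $1/2$ on the rim and $1/2+g(u(t-1))$ on the hubs. Since $\psi(1/2+g)\le sg^2/2$, the exponent in (B.1) is at least
$$-\frac{L_i(\infty)-z_i}2+\sum_tg(u(t-1))\big(u(t)-u(t-1)\big)+\sum_{t:A_t\neq\emptyset}\Big(\kappa a_t-\frac{ks}2\,g(u(t-1))^2\Big).$$

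We bound the three terms on $F\cap E_*$.

- The first term is at least $z_i/2$.
- The function $v\mapsto\int_0^vg$ is concave, so the second term is at least $\int_0^{u(\infty)}g$. Eventually $a_t=0$, so (A.3) forces $g(u(\infty))=0$. The integral therefore equals $\int_0^\infty g$.
- For small $\varepsilon$ we have $\kappa\ge(1-\eta)^2s/8$. By (A.3) and $kr^2=N$, each summand of the third term is then nonnegative.

Averaging over $z$ yields
$$\mathbb P(F)\le\frac\pi2\exp\Big(-\int_0^\infty g\Big)+4e^{-2r}.$$
As $\eta\to0$, $r^{-1}\int_0^\infty g$ increases to $J/2<2$. Hence $\liminf R/r\ge J/2$.

#### A.4.2 Lower Bound on the Failure Probability

We construct a failure in three phases. The rim first makes the hubs confident. The hubs then discourage the rim, and finally discourage themselves.

*Phase 1.* Let $T_1=\lceil\eta r/(Ns)\rceil$. Let $E_0$ be the event that all of the following hold:

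1. $|z_j|\le2\log N$ for every $j$, and at least $N/3$ rim agents have $z_l>3\eta$;
2. $|u(t)|\le\eta/2$ and $|x_l(t)|\le\eta/2$ for every rim agent $l$ and every $t\le T_1$;
3. $\eta r/7\le S(T_1)\le\eta r$.

We claim that $\mathbb P(E_0)\to1$. Item 1 follows from $q(v)\le e^{-v}$, $q(3\eta)>0.46$ and the law of large numbers.

For item 2, note that $sT_1\le N^{-1/2}$ and $ksT_1\le1/r$. The drifts of $x_l$ and $u$ therefore vanish. Inequality (B.4), with a union bound over $l$, controls their martingale parts.

Given items 1 and 2, we have $|L_l(t)-z_l|\le2\eta$, so at least $N/3$ rim agents stay active. Since $\mu/s\to1/2$, the compensator of $S(T_1)$ then lies between $(1+o(1))\eta r/6$ and $(1+o(1))\eta r/2$. Its martingale part has variance $O(r)$. This gives item 3.

*Phase 2.* Set
$$b=\sqrt{r/\log N},\qquad U=10\log N,\qquad g(v)=\max\Big\{\frac r2\sqrt{q(v)},\ b\Big\}.$$
Then $b\to\infty$ and $bU=o(r)$. Define $v_0=0$ and $v_t=v_{t-1}+ks\,g(v_{t-1})$. Let $T_2$ be the first $t$ with $v_t\ge U$. We have $kst\le v_t/b$, and $v_{T_2}\le U+1$ for small $\varepsilon$.

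For $1\le t\le T_2$, call round $T_1+t$ *tilted* if $E_0$ holds and all hubs are active in rounds $T_1+1,\dots,T_1+t$. This is determined before the round begins. Define a law $\tilde{\mathbb P}$ that agrees with $\mathbb P$ except in tilted rounds. In those rounds, rim trials succeed with probability $1/2$, and hub trials succeed with probability $1/2-h\,g(v_{t-1})$. A rim result then has mean zero, and the hubs' results have total mean $-(v_t-v_{t-1})$.

For a rim agent $l$, let $V_l(t)$ be the sum of the centered increments of $L_l$ over tilted rounds up to $T_1+t$. It is a $\tilde{\mathbb P}$-martingale driven by at most $k+3\le4k$ agents per round. By (B.4),
$$\tilde{\mathbb P}\big(V_l(t)\ge y\big)\le\exp\Big(-\frac{by^2}{8(1+v_t)}\Big),\qquad y>0.\tag{A.4}$$

If round $T_1+t+1$ is tilted and $l$ is active in it, then $z_l+2\eta-v_t+V_l(t)>0$. Splitting on whether $V_l(t)\ge\eta(1+v_t)$ shows that this has probability at most $f(v_t)$, where
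$$f(v)=q\big((1-\eta)v-3\eta\big)+e^{-b\eta^2(1+v)/8}.$$
Let $M$ be the total number of pairs consisting of a tilted round and a rim agent active in it. As $\varepsilon\to0$, Riemann sums give
$$s\,\tilde{\mathbb E}M\le(1+o(1))\,r^2\int_0^U\frac{f(v)}{g(v)}\,dv\le2r\big(J_\eta+o(1)\big),\tag{A.5}$$
where $J_\eta=\int_0^\infty q((1-\eta)v-3\eta)\,q(v)^{-1/2}\,dv$. By dominated convergence, $J_\eta\to J$ as $\eta\to0$.

We can now bound the relative entropy $\mathrm{KL}$ of $\tilde{\mathbb P}$ with respect to $\mathbb P$ up to time $T_1+T_2$. In a tilted round, each active rim agent contributes $n\log\cosh h=\kappa\le s/8$. Each hub contributes $(1+o(1))\,s(g+1/2)^2/2$, by a Taylor expansion in $h$. The chain rule and (A.5) give
$$\mathrm{KL}\le\frac s8\,\tilde{\mathbb E}M+(1+o(1))\int_0^U\frac{(g+1/2)^2}{2g}\,dv\le\frac r4\,(J_\eta+J)+o(r).\tag{A.6}$$
The last step uses $(g+1/2)^2/(2g)\le\frac r4\sqrt q+\frac b2+1$.

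Let $B$ be the event that, at time $T_1+T_2$, every rim agent has $L_l\le-1$ and every hub has $0<L_i\le3\eta r$. We claim that $\tilde{\mathbb P}(B)\to1$.

Let $S'(t)$ be the sum of the rim results, and $D(t)$ the sum of the centered hub results, over tilted rounds up to $T_1+t$. Both are $\tilde{\mathbb P}$-martingales. Their variances are at most $s\tilde{\mathbb E}M=O(r)$ and $(U+1)/b$, respectively. By Doob's inequality, with probability tending to one,
$$\max_t|S'(t)|\le\eta r/14\qquad\text{and}\qquad\max_t|D(t)|\le\log N.$$

Suppose that these bounds and $E_0$ hold, and that the first $t\ge0$ rounds of the phase were tilted. Then each hub has
$$L_i(T_1+t)=z_i+S(T_1)-u(T_1)+S'(t)-v_t+D(t)\in\Big[\frac{\eta r}{14}-14\log N,\ 3\eta r\Big].$$
The left endpoint is positive for large $N$, so by induction all $T_2$ rounds are tilted. A rim agent then ends with
$$L_l\le2\log N+2\eta-U+V_l(T_2).$$
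This is at most $-1$ unless $V_l(T_2)\ge5\log N$, which has probability $o(1/N)$ by (A.4). The claim follows from a union bound.

Combining the claim with (A.6) and (B.6),
$$-\log\mathbb P(B)\le\frac r4\,(J_\eta+J)+o(r).$$

*Phase 3.* We return to $\mathbb P$ and start from any state in $B$. Let $\ell\in(0,3\eta r]$ be the largest hub log-odds. Let $Y$ be the running sum of subsequent hub results, stopped when it leaves $(-\ell,1)$. Until that time the rim is inactive and at least one hub is active. Exit occurs almost surely by Lemma 10, and exit at the lower end is a failure.

If $p$ is the probability of that exit, optional stopping for $e^{-Y}$ gives $1\le p\,e^{\ell+2hnN}+e^{-1}$. So $-\log p\le3\eta r+1$ for small $\varepsilon$. Altogether,
$$\limsup R/r\le\frac{J_\eta+J}4+3\eta .$$
Letting $\eta\to0$ completes the proof. ∎

### A.5 Proof of Corollary 5

Theorems 1(a) and 2 give $R\ge\max\{\log(N-1),\ \rho^{-1/2}/18-\log2\}$, which implies the lower bound.

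For the upper bound, let $C_1$ be the constant of Theorem 4 for $\gamma=1$. Take the $k$-hub network with no rim edges and
$$k=\min\big\{\lfloor\rho N/3\rfloor,\ \lfloor N/(C_1\log N)^2\rfloor\big\}.$$
For large $N$ we have $k\ge1$. The density is at most $3k/N\le\rho$, and
$$C_1\log N\le\sqrt{N/k}\le\max\big\{\sqrt{6/\rho},\ \sqrt2\,C_1\log N\big\}.$$
Theorem 4 now gives the claim. ∎

### A.6 Proof of Theorem 6

(a) The lower bounds follow from Theorem 1(a) and Proposition 3.

For the upper bound, let $\mathbb P'$ be the law under which trials succeed with probability $1/2-\varepsilon$, with the same priors. Put $Y_t=\sum_jx_j(t)$ and $W=\sum_jQ_j(\infty)$. Under $\mathbb P'$, the process $Y_t+\mu\sum_jQ_j(t)$ is a martingale, and $Y_t\ge-z_*^+-2hnN$. It follows that $\mathbb E'W<\infty$, so $F$ holds $\mathbb P'$-almost surely. Since $|Y_t|\le2hnW$, we also get $\mu\,\mathbb E'W=-\mathbb E'Y_\infty$.

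The likelihood ratio of the observed history is $e^{Y_t}$. Hence $\mathbb P(F)=\mathbb E'e^{Y_\infty}$, and Jensen's inequality gives $R\le-\mathbb E'Y_\infty$.

Write $-Y_\infty=z_*^++O$, where the overshoot $O\ge0$ is at most the size of the last increment. Put $\omega=\mathbb E'O$. By Lemma 8, $R\le\mu\,\mathbb E'W\le a+\omega$. Using Lemma 7,
$$\omega^2\le\sum_t\mathbb E'(Y_t-Y_{t-1})^2\le\sum_t\mathbb E'\big(s|A_t|+\mu^2|A_t|^2\big)\le s(1+Ns)\,\mathbb E'W\le3(1+Ns)(a+\omega).$$
Thus $\omega\le3(1+Ns)+\sqrt{3a(1+Ns)}$.

(b) By Proposition 3, $R+1/2\ge\max\{N/(4\Delta),\ s\Delta/80\}\ge\sqrt{Ns/320}$.

(c) Put $\theta=Ns/\log N\ge10^5$ and
$$k=\lceil\sqrt\theta\,\rceil,\qquad\beta=\lceil80(\log N)/s\rceil,\qquad\ell=\lceil N/k\rceil .$$
Take $k$ groups of $\beta$ *middle* agents each, and $20\ell+\beta$ *top* agents. We have $k\le2\sqrt\theta$, $\beta\le81N/\theta$ and $\ell\le2N/\sqrt\theta$. So these agents number at most $283N/\sqrt\theta<N$.

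Assign the remaining *bottom* agents to the groups, with at most $\ell$ in each. Join each bottom agent to the middle agents of her group. Join every middle agent to every top agent. This network is connected.

Under $\tilde{\mathbb P}$, let the first-round trials of middle and top agents succeed with probability $1/2-\varepsilon$. Each such agent contributes at most $\mu\le s/2$ to the relative entropy, so $\mathrm{KL}\le142\sqrt{Ns\log N}$.

The pairs $(z_j,x_j(1))$ are independent under $\tilde{\mathbb P}$. By Lemmas 7 and 8:

- a middle or top agent has $\tilde{\mathbb E}e^{x_j(1)/2}=(1+e^{-\kappa})/2\le e^{-s/40}$;
- a bottom agent has $\tilde{\mathbb E}e^{x_j(1)/2}\le e^{s/2}$;
- every agent has $\tilde{\mathbb E}e^{(z_j+x_j(1))/2}\le(\pi/2)e^{s/2}<3$.

A bottom or top agent has at least $\beta$ middle neighbors and no others. A middle agent has $20\ell+\beta$ top neighbors and at most $\ell$ bottom neighbors. In every case,
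$$\tilde{\mathbb P}\big(L_i(1)>0\big)\le\tilde{\mathbb E}e^{L_i(1)/2}\le3e^{-s\beta/40}\le3N^{-2}.$$
Hence $\tilde{\mathbb P}(A_2=\emptyset)\ge1/2$. By (B.6), $R\le2(\mathrm{KL}+\log2)\le300\sqrt{Ns\log N}$. ∎

## Appendix B: Technical Lemmas

**Lemma 7.** *We have $\operatorname{Var}X\le s$, $s/3\le\mu\le s/2$ and $s/10\le\kappa\le s/8$. As $\varepsilon\to0$, $\mu/s\to1/2$ and $\kappa/s\to1/8$. Moreover:*

- *$\psi(0)=\psi(1)=0$, and $\psi\le0$ on $[0,1]$;*
- *$\psi(\lambda)\le s(\lambda-1/2)^2/2$ for all $\lambda$, and $\psi(\lambda)\le s\lambda^2/2$ for $\lambda\ge0$;*
- *if $s\le1$, then $(1+e^{-\kappa})/2\le e^{-s/40}$.*

*Proof.* The variable $X$ is a sum of $n$ independent terms equal to $\pm2h$, so $\operatorname{Var}X\le s$. Direct computation gives
$$\mu=2hn\tanh h,\qquad\psi(\lambda)=n\log\frac{\cosh((1-2\lambda)h)}{\cosh h},\qquad\kappa=n\log\cosh h .$$
Use $h-h^3/3\le\tanh h\le h$ and $y^2/2-y^4/12\le\log\cosh y\le y^2/2$, together with $h<1$. For the last item, $\kappa\le1$ gives $(1+e^{-\kappa})/2\le1-\kappa/4$. ∎

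**Lemma 8.** *The priors satisfy $\mathbb P(z_i>u)=q(u)$ and $\mathbb Ee^{\pm z_i/2}=\pi/2$. For $0\le\lambda\le1/2$, $\mathbb Ee^{-\lambda z_i^+}\le e^{-\lambda/4}$. Also, $\mathbb Ez_*^+\le1+\log N$ and $\mathbb E\min\{1,e^{-z_*}\}=p_N$.*

*Proof.* The variable $z_i$ is standard logistic, and $\int_0^1\sqrt{(1-p)/p}\,dp=\pi/2$. We have $\mathbb Ez_i^+=\log2$ and $\mathbb E(z_i^+)^2=\pi^2/6$. Hence
$$\mathbb Ee^{-\lambda z_i^+}\le1-\lambda\log2+\lambda^2\pi^2/12\le1-\lambda/4 .$$
Next, $\mathbb Ez_*^+\le\int_0^\infty\min\{1,Ne^{-u}\}\,du=1+\log N$. Finally, the largest credence has density $Np^{N-1}$, so
$$\mathbb E\min\{1,e^{-z_*}\}=2^{-N}+\int_{1/2}^1Np^{N-2}(1-p)\,dp=p_N.\qquad∎$$

**Lemma 9.** *Let the coefficients $\lambda_{j,t}$ be bounded and determined by the history before round $t$. Then*
$$\mathbb E\Big[\mathbf 1_F\exp\Big(-\sum_t\sum_{j\in A_t}\big\{\lambda_{j,t}X_{j,t}+\psi(\lambda_{j,t})\big\}\Big)\ \Big|\ z\Big]\le1.\tag{B.1}$$
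*In particular, for every agent $i$,*
$$\mathbb P(F\mid z)\le e^{-z_i},\tag{B.2}$$
$$\mathbb E\big[\mathbf 1_Fe^{\kappa W_i}\mid z\big]\le e^{-z_i/2}.\tag{B.3}$$

*Proof.* Given $z$, the exponential of the partial sums is a positive martingale with mean one. It is eventually constant on $F$, so (B.1) follows from Fatou's lemma. For (B.2) and (B.3), take the coefficient on $\mathcal N_i$ to be $1$ or $1/2$, respectively, and zero elsewhere. Then use that $L_i(\infty)\le0$ on $F$. ∎

**Lemma 10.** *Almost surely, either $F$ occurs or $L_i(t)\to\infty$ for every $i$.*

*Proof.* Almost surely, every walk $w_j$ tends to $+\infty$ and is bounded below. Outside $F$, some agent $j$ is active infinitely often. Then $L_i\to\infty$ for all $i\in\mathcal N_j$, so these agents are also active infinitely often. Connectivity completes the proof. ∎

We have also used three standard inequalities.

*Hoeffding's maximal inequality* (Hoeffding, 1963). Let $M$ be a martingale with $M_0=0$. Suppose that, given the past, each increment is a sum of at most $cn$ independent centered variables, each confined to an interval of length $4h$. Then, for $y>0$,
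$$\mathbb P\Big(\max_{t\le T}M_t\ge y\Big)\le\exp\Big(-\frac{y^2}{2csT}\Big).\tag{B.4}$$

*The Dvoretzky–Kiefer–Wolfowitz inequality* (Massart, 1990). If $\hat q$ is the empirical tail function of $m$ independent priors, then
$$\mathbb P\Big(\sup_u|\hat q(u)-q(u)|>y\Big)\le2e^{-2my^2}.\tag{B.5}$$

*The entropy inequality.* For any event $B$ with $\tilde{\mathbb P}(B)>0$, the data processing inequality applied to $\mathbf 1_B$ gives
$$-\log\mathbb P(B)\le\frac{\mathrm{KL}(\tilde{\mathbb P}\,\|\,\mathbb P)+\log2}{\tilde{\mathbb P}(B)}.\tag{B.6}$$
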